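\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1: }}{\hfill$\Box$\par\bigskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A Griffiths inequality without spin-flip symmetry,\\
and loss without recovery of Gibbsianness\\ for general ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider ferromagnets with arbitrary single-spin measures on the real line.
We prove that the supremum over external fields of a truncated two-point
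function increases with the couplings. It also increases when the single-spin
measures are multiplied by log-convex factors. As a consequence, phase
coexistence in some external field is a monotone property, and every
ferromagnet with bounded real spins has a single critical temperature.

We apply the inequality to continuous-spin Gibbs measures evolving under
independent Brownian or Ornstein-Uhlenbeck dynamics. For a class of potentials
containing all confining polynomials, symmetric or not, the Gibbsian times
form an interval. Thus the transition is sharp and there is no recovery, in
any dimension and at any initial temperature. The unboundedness of the spins
does not by itself explain this: we give a non-ferromagnetic model of
unbounded spins in which Gibbsianness is lost and then recovered.
\end{abstract}

\section{Introduction}

Van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR} showed that a
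low-temperature Ising state can cease to be Gibbsian under a spin-flip
dynamics, and that in a magnetic field it becomes Gibbsian again later.
K\"ulske and Redig \cite{KR} took up the same problem for diffusing real
spins, starting from one particular symmetric double-well model. They found
Gibbsianness up to a time $t_0$ and non-Gibbsianness at all times after
$t_1$, and they conjectured that the transition is sharp. They also expected
the picture not to depend on their potential, and they attributed the absence
of recovery to the unboundedness of the spins. Sharp transitions are known in
mean-field models \cite{KLN}. For Brownian dynamics, den Hollander, Redig and
van Zuijlen \cite{HRZ} proved sharpness and absence of recovery for general
mean-field potentials.

On the lattice these questions lead to a problem of equilibrium theory.
Conditioning on the spins at time $t$ adds to the initial Hamiltonian a mass
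$1/t$ and an arbitrary site-dependent field. One therefore needs to know that
phase coexistence survives when the mass is lowered. For even single-spin
measures in zero field this follows from the second Griffiths inequality
\cite{Gr,Gi}, which is also the reason why such models have a well-defined
critical temperature. Ding, Song and Sun \cite{DSS} proved that zero field is
the worst field for Ising and $\varphi^4$ spins. Abdelghani, Bauerschmidt,
Bodineau and Dagallier \cite{ABBD}, and Ho \cite{Ho}, recently extended this
to the GHS class of even potentials $V$ with $V'$ convex on $[0,\infty)$.
These results rest on the spin-flip symmetry. For an asymmetric potential, or
for a symmetric one with three wells, the worst field is in general unknown
and moves with the parameters.

The aim of this paper is to show that the Griffiths inequality holds in the
worst field, wherever that field may be, for all ferromagnets with real spins.
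We then use it to settle the questions above for general potentials.

\subsection{Ferromagnets at time $t=0$}

A {\it ferromagnet} $(J,\rho)$ on a finite set $\La$ consists of couplings
$J_{xy}=J_{yx}\geq0$, $x\neq y$, and non-zero positive measures $\rho_x$ on
$\R$. For $A\subset\La$ and $h\in\R^A$, let $\av{\cdot}_{A,h}$ be the
probability measure proportional to
\begin{equation}
\exp\Bigl(\sum_{\{x,y\}\subset A}J_{xy}\s_x\s_y+\sum_{x\in A}h_x\s_x\Bigr)
\prod_{x\in A}\rho_x(d\s_x).
\end{equation}
We always assume that these partition functions are finite. The ferromagnet is
{\it regular} if the variances of the spins are bounded uniformly in $A$ and
$h$. This is automatic for bounded spins.

We write $(J,\rho)\preceq(\tilde J,\tilde\rho)$ if
\begin{equation}\label{order}
J_{xy}\leq\tilde J_{xy}\quad\text{and}\quad
\rho_x=1_{I_x}e^{-w_x}\tilde\rho_x\quad\text{for all }x,y,
\end{equation}
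where the $w_x:\R\to\R$ are convex and the $I_x$ are closed intervals,
possibly all of $\R$. Covariances are denoted by $\av{\cdot\,;\cdot}$. The
following inequality is the central result of the paper.

\begin{thm}\label{thm:ineq}
Let $(J,\rho)\preceq(\tilde J,\tilde\rho)$, with $(\tilde J,\tilde\rho)$
regular. Let $F=\sum_xf_x\s_x$ and $G=\sum_xg_x\s_x$ with $f_x,g_x\geq0$.
Then
\begin{equation}\label{ineq1}
\sup_{h\in\R^\La}\av{F;G}^{J,\rho}_{\La,h}\ \leq\
\sup_{h\in\R^\La}\av{F;G}^{\tilde J,\tilde\rho}_{\La,h}.
\end{equation}
Moreover, for every $k\in[0,\infty)^\La$,
\begin{equation}\label{ineq2}
\sup_{h\in\R^\La}\Bigl(\av{F}^{J,\rho}_{\La,h+k}-\av{F}^{J,\rho}_{\La,h}\Bigr)
\ \leq\ \sup_{h\in\R^\La}
\Bigl(\av{F}^{\tilde J,\tilde\rho}_{\La,h+k}
-\av{F}^{\tilde J,\tilde\rho}_{\La,h}\Bigr).
\end{equation}
\end{thm}

The single-spin measures need not be even and need not have densities. The
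suprema cannot be dropped: in a positive field, the variance of an Ising spin
decreases with the couplings. For Ising spins, \cite{DSS} places the suprema
in (\ref{ineq1}) at $h=0$, and one gets back Griffiths' monotonicity. For
Gaussian $\tilde\rho$, with $J=\tilde J$ and $F=G$, one gets a case of the
Brascamp-Lieb inequality \cite{BL}.

For unbounded spins on $\Z^d$ we consider, for $q>0$, the Hamiltonian
\begin{equation}\label{ham}
H(\s)=\frac q2\sum_{\{x,y\}:\,x\sim y}(\s_x-\s_y)^2
+\sum_x\bigl(V(\s_x)-h_x\s_x\bigr),
\end{equation}
where $x\sim y$ denotes nearest neighbors. We call $V\in C^2(\R)$ {\it
admissible} if $V'$ grows at most polynomially and, for some $c>0$ and
$\gamma\in(0,1)$, one of the following holds for large $|s|$:
\begin{equation}\label{adm}
\text{(A)}\quad V''(s)\geq c|s|^\gamma,\qquad\qquad
\text{(B)}\quad V''(s)=c+O(|s|^{-\gamma}).
\end{equation}
Every non-constant polynomial that is bounded below is admissible. So is minus
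the logarithm of a finite mixture of Gaussian densities with a common
variance, which includes the potential of \cite{KR}.

A sequence indexed by $\Z^d$ is {\it tempered} if it grows at most
polynomially. A measure $\nu$ is tempered if $x\mapsto\nu(\s_x^2)$ is. For
fixed $q$ and $d$, we say that $V$ {\it admits coexistence} if (\ref{ham}) has
more than one tempered Gibbs measure for some tempered field $h$.

\begin{thm}\label{thm:coex}
(i) Let $(J,\rho)\preceq(\tilde J,\tilde\rho)$ be ferromagnets on a countable
set, with spins in a fixed compact interval and $\sum_y\tilde J_{xy}<\infty$
for all $x$. If $(J,\rho)$ has several Gibbs measures in some real field
$(h_x)$, then so has $(\tilde J,\tilde\rho)$, in a possibly different field.

In particular there is $\beta_c\in[0,\infty]$ such that $(\beta J,\rho)$ has a
unique Gibbs measure in every field if $\beta<\beta_c$, and several Gibbs
measures in some field if $\beta>\beta_c$.

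(ii) Let $V$ and $\tilde V$ be admissible, with $V-\tilde V$ convex. If $V$
admits coexistence, then so does $\tilde V$.
\end{thm}

\subsection{The dynamics}

Let $\mu$ be any tempered Gibbs measure for (\ref{ham}) with $h=0$. A
homogeneous field can be included in $V$. We let the spins perform independent
standard Brownian motions and write $\mu_t$ for their law at time $t$. The
Ornstein-Uhlenbeck dynamics differs from this one by a rescaling of the spins
and an increasing change of time, see \cite{KR}. Our results therefore carry
over to it.

\subsection{Gibbsianness for unbounded spins}

Write $|x|$ for the sup-norm on $\Z^d$, and put $B_n=\{x:|x|\leq n\}$.

\begin{defn}\label{def}
A configuration $\xi\in\R^{\Z^d}$ is {\bf good} for $\mu_t$ if, for every site
$x$, every $M<\infty$ and every bounded continuous $f:\R\to\R$,
\begin{equation}\label{good}
\lim_{n\to\infty}\ \sup_{\La\supset x+B_n}\ \sup_{\eta,\eta'}\
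\Bigl|\int f(\eta_x)\,\mu_t(d\eta_x|\eta_{\La\setminus x})
-\int f(\eta_x)\,\mu_t(d\eta_x|\eta'_{\La\setminus x})\Bigr|=0.
\end{equation}
Here $\La$ is finite, and $\eta,\eta'$ agree with $\xi$ on $x+B_n$ and differ
from it by at most $M$ at every other site. Otherwise $\xi$ is {\bf bad}. The
measure $\mu_t$ is {\bf Gibbs} if all configurations are good. It is {\bf
uniformly Gibbs} if, for each $M$, (\ref{good}) holds uniformly in $\xi$, $x$
and $|f|\leq1$.
\end{defn}

{\bf Note:} Testing continuity against bounded perturbations is the idea of
\cite{KR}. There the perturbed values lie in $[-M,M]$, while we center this
window at $\xi$. The two definitions of a good configuration agree for bounded
$\xi$, and a uniformly Gibbs measure is Gibbs according to both.

\subsection{Main result on the time evolution}

Put $V_t(s)=V(s)+s^2/(2t)$. This potential is admissible if $V$ is.

\begin{thm}\label{thm:main}
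Let $d\geq1$ and $q>0$, and let $V$ be admissible.
\begin{description}
\item[(i)] For each $t>0$ the following are equivalent: (a) $\mu_t$ is Gibbs;
(b) $\mu_t$ is uniformly Gibbs; (c) $V_t$ does not admit coexistence. If they
fail, there is a tempered bad configuration.
\item[(ii)] There is $t_c=t_c(q,V)\in(0,\infty]$, independent of the choice of
$\mu$, such that $\mu_t$ is Gibbs for all $0<t<t_c$ and is not Gibbs for any
$t>t_c$.
\item[(iii)] If $V$ is convex, then $t_c=\infty$. Otherwise put
$\alpha=\max(-V'')>0$. Then $t_c\geq1/\alpha$, and for $d\geq2$
\[
\lim_{\beta\to\infty}\beta\,t_c(\beta q,\beta V)=1/\alpha .
\]
\end{description}
\end{thm}

So in $d\geq2$ every non-convex admissible potential shows loss without
recovery at low temperature. Part (ii) contains the conjecture of \cite{KR}.
Their potential lies in the GHS class, where the monotonicity we need also
follows from \cite{DSS,ABBD,Ho} and the Griffiths inequality. For general
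potentials it comes from Theorem \ref{thm:ineq}.

The next result shows that unboundedness of the spins does not rule out
recovery. We keep the single-site potential of \cite{KR} and change only the
interaction.

\begin{thm}\label{thm:rec}
Let $d\geq2$ and $e^{-V(s)}=e^{-(s-1)^2/2r^2}+e^{-(s+1)^2/2r^2}$. There are a
smooth odd function $\phi$ of compact support and constants $J,r,t_1>0$ such
that
\begin{equation}\label{ham2}
H(\s)=-J\sum_{\{x,y\}:\,x\sim y}\phi(\s_x)\phi(\s_y)+\sum_xV(\s_x)
\end{equation}
has a unique Gibbs measure $\mu$ with the following properties. The measure
$\mu_t$ is uniformly Gibbs for $0<t\leq t_1$ and for all $t\geq9r^2$. At
$t=r^2$ the configuration $\xi\equiv0$ is bad.
\end{thm}

Let us also say what we do not prove. The fields in Theorem \ref{thm:coex}
and the bad configurations in Theorem \ref{thm:main} are obtained by
optimization. We do not show that they can be taken homogeneous, or even
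bounded. We also leave open what happens at $t_c$, and how fast the
convergence in (\ref{good}) is for $t<t_c$.

The proof of Theorem \ref{thm:ineq} runs as follows. In a maximizing field,
the centered product $(F-\av F)(G-\av G)$ is uncorrelated with every spin. We
show that its conditional expectation given $\s_x=s$, minus its mean, has the
sign pattern $+,-,+$ as a function of $s$. Together these two facts make it
positively correlated with every convex function of $\s_x$. The sign pattern
is proved by induction on the number of sites. Such an induction is also used,
for a different statement, in \cite{DSS,ABBD,Ho}, and the last two papers
combine it with a parabolic maximum principle. The one-dimensional facts on
sign changes that we need are classical, see \cite{Ka}.

The paper is arranged as follows. Section 2 proves the correlation inequality.
Section 3 passes to infinite volume and proves Theorem \ref{thm:coex}. Section
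4 expresses the conditional probabilities of $\mu_t$ through a quenched model.
Section 5 proves Theorems \ref{thm:main} and \ref{thm:rec}.

\section{The initial measure -- a Griffiths inequality in the worst field}

We fix $F$ and $G$. In the subsystem on $A$, the sums defining them are
restricted to $A$. Put
\[
\Gamma_A=\sup_h\av{F;G}_{A,h},\qquad
\Gamma_A^*=\max_{A'\subset A}\Gamma_{A'},\qquad\Gamma_\emptyset=0 .
\]
We use the FKG inequality \cite{FKG} freely. It holds for all $\rho$ and $h$.

Given real numbers $c_F,c_G,K$, put $\Phi=(F-c_F)(G-c_G)$. Then
\begin{equation}\label{Phi}
\av\Phi=\av{F;G}+(\av F-c_F)(\av G-c_G).
\end{equation}
We call a probability measure
\begin{align*}
&\text{{\it high} if }\ \av\Phi>K,\quad\av F>c_F,\quad\av G>c_G;\\
&\text{{\it low} if }\ \av\Phi>K,\quad\av F<c_F,\quad\av G<c_G.
\end{align*}
By (\ref{Phi}), a high measure stays high when $c_F,c_G$ are decreased, and a
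low one stays low when they are increased. Also, if $\av{F;G}\leq K$, then
$\av\Phi>K$ holds exactly when the measure is high or low. The key step is the
following.

\begin{prop}\label{prop:key}
Let $\Gamma_\La^*\leq K<\infty$ and $h\leq h'$. For all $c_F,c_G$: if
$\av\cdot_{\La,h}$ is high, then so is $\av\cdot_{\La,h'}$, and if
$\av\cdot_{\La,h'}$ is low, then so is $\av\cdot_{\La,h}$.
\end{prop}

\subsection{Conditioning on one spin}

Fix $x\in\La$ and the fields $h_y$, $y\neq x$. Write $\la=h_x$ and
$\av\cdot_\la=\av\cdot_{\La,h}$. For $s\in\R$, let $\av{\cdot|s}$ be the
measure in which $\s_x=s$ and the other spins form the subsystem on
$\La\setminus x$ in the field $(h_y+sJ_{xy})_y$. Then
\[
\av\cdot_\la=\int\av{\cdot|s}\,\pi_\la(ds),\qquad
\pi_\la(ds)\propto e^{\la s}\pi(ds),
\]
with a measure $\pi$ equivalent to $\rho_x$. Define
\[
u(s)=\av{F|s},\quad v(s)=\av{G|s},\quad\chi(s)=\av{F;G|s},\quad
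p(s)=\av{\Phi|s}-K .
\]
These functions are real-analytic and integrable under every $\pi_\la$. By
FKG, $u$ and $v$ are non-decreasing and
$0\leq\chi\leq\Gamma_{\La\setminus x}$.

\begin{lem}\label{lem:sign}
Let $p$ be any continuous function for which
$P(\la)=\int p(s)e^{\la s}\pi(ds)$ converges absolutely for all $\la$.
\begin{description}
\item[(a)] Suppose that, $\pi$-a.e., $p\leq0$ to the left and $p\geq0$ to the
right of some $s_+\in[-\infty,\infty]$. If $P(\la_0)>0$, then $P>0$ on
$[\la_0,\infty)$.
\item[(b)] If $\{p\leq0\}$ is an interval, then so is $\{P\leq0\}$. Empty and
unbounded intervals are allowed.
\item[(c)] Suppose that $\{p\leq0\}$ is an interval and that
$\int p\,d\nu=\int sp\,d\nu=0$ for a compactly supported probability measure
$\nu$. Then $\int wp\,d\nu\geq0$ for every convex $w:\R\to\R$.
\item[(d)] If $\pi(u<c)>0$, then $\av F_\la<c$ for all sufficiently negative
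$\la$. If also $\pi(u>c)>0$, then $\av F_\la=c$ for some $\la$.
\end{description}
\end{lem}

\begin{pf}
(a) is trivial for infinite $s_+$. For finite $s_+$, the function
$e^{-\la s_+}P(\la)$ has a non-negative derivative.

In (b), the empty and unbounded cases follow from (a) and its mirror image.
Let $\{p\leq0\}=[s_-,s_+]$. The derivative of $e^{-\la s_-}P(\la)$ has the
sign of $\int(s-s_-)p(s)e^{\la s}\pi(ds)$, and (a) applies to $(s-s_-)p(s)$.
So $e^{-\la s_-}P(\la)$ is first non-increasing and then increasing, and its
sublevel sets are intervals.

In (c), let $[s_-,s_+]$ be the part of $\{p\leq0\}$ that lies in the convex
hull of the support of $\nu$. It is not empty. Let $\ell$ be the affine
function that agrees with $w$ at $s_\pm$, or a supporting line of $w$ there if
$s_-=s_+$. Then $(w-\ell)p\geq0$ on the support, and $\int\ell p\,d\nu=0$.

For (d), pick $s_0$ with $u(s_0)<c$ and $\pi((-\infty,s_0])>0$. For
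$\la\leq0$,
\[
\int(u-c)e^{\la(s-s_0)}d\pi\leq(u(s_0)-c)\,\pi((-\infty,s_0])
+\int_{s>s_0}|u-c|e^{\la(s-s_0)}d\pi .
\]
The last integral tends to $0$ as $\la\to-\infty$. The second claim follows
from the mirror statement and continuity.
\end{pf}

Suppose that Proposition \ref{prop:key} holds for $\La\setminus x$ and that
$K\geq\Gamma^*_{\La\setminus x}$. Call $s$ high or low if $\av{\cdot|s}$ is.
Thus $s$ is high exactly when the subsystem in the field $(h_y+sJ_{xy})_y$ is
high for the constants $c_F-f_xs$ and $c_G-g_xs$. Raising $s$ raises the field
and lowers both constants. This and the mirror argument give:
\begin{description}
\item[(S)] Every point to the right of a high point is high, and every point
to the left of a low point is low. The remaining points form the set
$\{p\leq0\}$, which is therefore an interval.
\end{description}

\begin{pf}[Proof of Proposition \ref{prop:key}]
We use induction on $|\La|$, the empty set being trivial. It is enough to vary
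one field $\la=h_x$. By the reflection $\s\mapsto-\s$ it is enough to treat
high measures. The induction hypothesis provides (S).

Call $\la$ high or low if $\av\cdot_\la$ is. The function $P(\la)$ has the
sign of $\av\Phi_\la-K$. Since $\av{F;G}_\la\leq K$ for {\it all} $\la$, the
set $\{P>0\}$ is the disjoint union of the open sets of high and of low
$\la$. Hence a closed interval with exactly one high endpoint contains a point
where $P\leq0$.

Suppose that $\la_0$ is high and that some larger $\la$ is not. Then
$P(\la_0)>0\geq P(\la_2)$ for some $\la_2>\la_0$. By (S) and Lemma
\ref{lem:sign}(a), the low values of $s$ have positive $\pi$-measure. By Lemma
\ref{lem:sign}(d), sufficiently negative $\la$ are then not high. So
$P(\la_1)\leq0$ for some $\la_1<\la_0$. This contradicts Lemma
\ref{lem:sign}(b).
\end{pf}

From now on we may use (S) for every finite $K\geq\Gamma^*_{\La\setminus x}$.

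\subsection{Removing and truncating a spin}

The next lemma reduces Theorem \ref{thm:ineq} to bounded spins.

\begin{lem}\label{lem:trunc}
Suppose that $\Gamma^*_\La<\infty$. Then:
\begin{description}
\item[(a)] $\Gamma_\La^*=\Gamma_\La$.
\item[(b)] Restricting one $\rho_x$ to a compact interval $I$ of positive
measure does not increase $\Gamma_\La^*$.
\end{description}
\end{lem}

\begin{pf}
(a) By induction, it suffices to show that
$K:=\Gamma_{\La\setminus x}=\Gamma^*_{\La\setminus x}$ is at most
$\Gamma_\La$. This is clear if $\rho_x$ is a point mass. Otherwise take $s_0$
in the interior of the convex hull of its support. Given $\e>0$, choose the
fields $h_y$, $y\neq x$, so that $\chi(s_0)>K-\e^2$. Put $c_F=u(s_0)$,
$c_G=v(s_0)$ and $z=(u-c_F)(v-c_G)\geq0$.

For every $a>0$, the point $s_0$ is high for the constants
$(c_F-\e a,c_G-\e/a)$ and low for the constants $(c_F+\e a,c_G+\e/a)$. By
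(S),
\[
\chi+(|u-c_F|+\e a)(|v-c_G|+\e/a)>K\quad\text{on }\R .
\]
Taking the infimum over $a$ gives $\chi+z+2\e\sqrt z+\e^2\geq K$.

Being analytic, $u$ is constant or strictly increasing. In both cases there is
$\la$ with $\av F_\la=c_F$, in the second by Lemma \ref{lem:sign}(d). For this
$\la$ we have $\pi_\la(\chi+z)=\av{F;G}_\la\leq\Gamma_\La$. Since $\chi\geq0$,
integration yields $K\leq(\sqrt{\Gamma_\La}+\e)^2$. Now let $\e\downarrow0$.

(b) Only subsystems containing $x$ are affected, and we may take the subsystem
to be $\La$. Fix the other fields. Let $\pi^I_\la$ be $\pi_\la$ conditioned on
$I$, and let $l\leq r$ be the extreme points of its support. Let $C(\la)$ be
the covariance of $F$ and $G$ in the restricted system. Suppose that
$K:=\sup C>\Gamma_\La^*$.

As $\la\to-\infty$ and $\la\to\infty$, $C(\la)$ tends to $\chi(l)$ and
$\chi(r)$, which are at most $\Gamma_\La^*$. So $C$ has a maximum at some
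$\la_*$. Let $c_F,c_G$ be the restricted means of $F,G$ at $\la_*$. By
(\ref{Phi}), the function $\la\mapsto\pi_\la^I(p)$ and its derivative vanish
at $\la_*$. Thus $p$ is orthogonal to $1$ and $s$ under $\pi^I_{\la_*}$. By
(S) and Lemma \ref{lem:sign}(c) with $w(s)=e^{(\la-\la_*)s}$,
\[
\pi^I_\la(p)\geq0\quad\text{for all }\la .
\]

Letting $\la\to\infty$ gives $p(r)\geq0$, and clearly $u(r)\geq c_F$. So $r$
is high once $K$ is replaced by any $K'\in[\Gamma_\La^*,K)$. Applying (S) and
letting $K'\uparrow K$, we get $p\geq0$ on $[r,\infty)$. In the same way
$p\geq0$ on $(-\infty,l]$. Hence $\pi_\la(p)\geq0$ for all $\la$.

Finally, $u$ is not $\pi^I_{\la_*}$-a.s.\ constant, since otherwise
$K=\pi^I_{\la_*}(\chi)\leq\Gamma_\La^*$. By Lemma \ref{lem:sign}(d) there is
$\la$ with $\av F_\la=c_F$ in the unrestricted system. Then
$\av{F;G}_\la=K+\pi_\la(p)>\Gamma_\La^*$, a contradiction.
\end{pf}

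\subsection{Correlations in a maximizing field}

\begin{prop}\label{prop:max}
Let the spins be bounded, and suppose that $\av\cdot=\av\cdot_{\La,h}$
satisfies $\av{F;G}=\Gamma^*_\La$. Put $\Phi=(F-\av F)(G-\av G)$. Then, for
all $x,y$ and all convex $w$,
\[
\av{\Phi;w(\s_x)}\geq0\qquad\text{and}\qquad\av{\Phi;\s_x\s_y}\geq0 .
\]
\end{prop}

\begin{pf}
The gradient of $h\mapsto\av{F;G}_{\La,h}$ vanishes at a maximum. This says
that $\av{\Phi;\s_x}=0$ for all $x$. With $K=\Gamma_\La^*$, the function $p$
is therefore orthogonal to $1$ and $s$ under the law of $\s_x$. The first
inequality follows from (S) and Lemma \ref{lem:sign}(c).

Let $Q$ be minus the Hessian of $h\mapsto\av{F;G}_{\La,h}$ at the maximum. It
is positive semidefinite. Put $a_x=\av{F;\s_x}\geq0$ and
$b_x=\av{G;\s_x}\geq0$. The Hessian is a fourth cumulant. Expanding it and
using $\av{\Phi;\s_x}=\av{\Phi;\s_y}=0$ gives
\[
\av{\Phi;\s_x\s_y}=a_xb_y+a_yb_x-Q_{xy}.
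\]
The first inequality with $w(s)=s^2$ shows that $Q_{xx}\leq2a_xb_x$. Therefore
\[
Q_{xy}\leq\sqrt{Q_{xx}Q_{yy}}\leq2\sqrt{a_xb_y\,a_yb_x}\leq a_xb_y+a_yb_x ,
\]
which is the second inequality.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:ineq}]
First let the spins be bounded and $I_x=\R$. For $\tau\in[0,1]$, consider the
ferromagnet $(J+\tau(\tilde J-J),e^{\tau w}\rho)$. Its Gibbs weight is that of
$(J,\rho)$ multiplied by $e^{\tau W}$, where
\[
W=\sum_{\{x,y\}}(\tilde J_{xy}-J_{xy})\s_x\s_y+\sum_xw_x(\s_x).
\]
Let $C(\tau,h)$ be its covariance of $F$ and $G$. We allow $h_x=\pm\infty$,
which freezes $\s_x$ at an extreme point of the support of $\rho_x$. Then $C$
is continuous on $[0,1]\times[-\infty,\infty]^\La$. Its derivative
\[
\partial_\tau C=\av{(F-\av F)(G-\av G);W}
\]
is bounded, so $\Gamma(\tau)=\max_hC(\tau,h)$ is Lipschitz.

Fix $\tau<1$ and a maximizer $h$, and let $A$ be the set of sites where $h$ is
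finite. The spins in $A$ form the subsystem on $A$ in a finite field. Their
covariance is $\Gamma(\tau)$, which by Lemma \ref{lem:trunc}(a) must equal
$\Gamma_A^*$. As a function of these spins, $W$ is a sum of convex single-site
terms and of pair terms with non-negative coefficients. Proposition
\ref{prop:max} gives $\partial_\tau C(\tau,h)\geq0$. Hence the lower right
derivative of $\Gamma$ is non-negative everywhere, and
$\Gamma(0)\leq\Gamma(1)$.

In general, restrict $\rho_x$ and $\tilde\rho_x$ to $I_x\cap[-N,N]$, with $N$
large. By the bounded case and Lemma \ref{lem:trunc}, the covariance in the
restricted system $(J,\rho)$ is at most the right side of (\ref{ineq1}), in
every field. Letting $N\to\infty$ proves (\ref{ineq1}). Regularity was used
only through the finiteness of $\Gamma^*_\La$ for $(\tilde J,\tilde\rho)$.

For (\ref{ineq2}), add to both systems a site $*$ with single-spin measure
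$\delta_0+\delta_1$ and couplings $J_{x*}=k_x$. Take $G=\s_*$. In the
subsystem on $A\cup\{*\}$,
\[
\av{F;G}=\av{\s_*}(1-\av{\s_*})\bigl(\av F_{A,h+k}-\av F_{A,h}\bigr).
\]
The last factor is non-negative, does not depend on $h_*$, and is bounded in a
regular system. The maximum of the prefactor over $h_*$ is $1/4$. So
(\ref{ineq2}) is a case of (\ref{ineq1}).
\end{pf}

\section{Phase coexistence in infinite volume}

\subsection{Bounded spins}

\begin{pf}[Proof of Theorem \ref{thm:coex} (i)]
Let $l_y\leq r_y$ be the extreme points of the support of $\rho_y$. By FKG, in
a field with several Gibbs measures the largest and the smallest one have
means that differ by some $\delta>0$ at some site $o$. Take a finite
$\La\ni o$, $F=\s_o$ and $k_x=\sum_{y\notin\La}J_{xy}(r_y-l_y)$. Then the left
side of (\ref{ineq2}) is at least $\delta$. The analogous increment for
$(\tilde J,\tilde\rho)$ is at least $k$. So for $(\tilde J,\tilde\rho)$ there
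is a field $h^\La$ in which the largest and smallest boundary conditions give
means of $\s_o$ that differ by at least $\delta/2$.

It remains to keep these fields finite as $\La$ grows. Let $\tilde\rho_x^\la$
be the probability measure proportional to $e^{\la s}\tilde\rho_x(ds)$, and
put $\zeta=\sum_y\tilde J_{xy}\s_y$. Then
\[
\av{\s_o}=\frac{\int E[\s_oe^{s\zeta}]\,\tilde\rho_x^{h_x}(ds)}
{\int E[e^{s\zeta}]\,\tilde\rho_x^{h_x}(ds)},
\]
where $E$ refers to the system without $x$, and $\s_o=s$ if $x=o$. The
integrands are bounded and Lipschitz in $s$, and the denominator is bounded
below, with constants that depend only on $x$. Moreover $\tilde\rho^\la_x$
tends to a point mass as $\la\to\pm\infty$. So, given $\e_x>0$, there is $R_x$
such that projecting $h_x$ to $[-R_x,R_x]$ changes $\av{\s_o}$ by at most
$\e_x$. This holds for all volumes, boundary conditions and other fields.

Take $\sum_x\e_x\leq\delta/8$ and project all coordinates of $h^\La$. Along a
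suitable exhausting sequence of volumes, the fields and the two finite-volume
measures converge. The limits are Gibbs measures in the limiting field, and
their means at $o$ differ by at least $\delta/4$.
\end{pf}

\subsection{Two estimates for unbounded spins}

An admissible potential satisfies, for some $\kappa>0$ and $b\geq0$,
\begin{equation}\label{conv}
V'(s')-V'(s)\geq\kappa(s'-s)-b\qquad\text{for }s\leq s' .
\end{equation}
In this subsection we replace $V$ in (\ref{ham}) by site-dependent $C^1$
potentials $U_x$. They all satisfy (\ref{conv}) with the same $\kappa$ and
$b$, and the sequences $(U_x'(0))$ and $(h_x)$ are tempered. We write $\Delta$
for the lattice Laplacian. The matrix $(\kappa-q\Delta)^{-1}$ has positive,
exponentially decaying entries and row sums $1/\kappa$.

\begin{lem}\label{lem:mom}
Let $\nu$ be a tempered Gibbs measure, or a finite-volume Gibbs measure with
boundary values in $[-1,1]$. Then
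\[
\nu(\s_x^2)^{1/2}\leq\sum_y(\kappa-q\Delta)^{-1}_{xy}
\bigl(1+\kappa+b+|U_y'(0)-h_y|\bigr).
\]
\end{lem}

\begin{pf}
Put $S_x=\nu(\s_x^2)^{1/2}$, $T_x=\max(S_x,1)$ and $b_x=b+|U_x'(0)-h_x|$. If
$S_x>1$, integration by parts in $\s_x$ and (\ref{conv}) give
\[
1\geq\kappa S_x^2-b_xS_x+q\sum_{y\sim x}(S_x^2-S_xS_y).
\]
Hence $((\kappa-q\Delta)T)_x\leq1+b_x$. If $S_x\leq1$, then
$((\kappa-q\Delta)T)_x\leq\kappa$. Since $T$ is tempered, we may apply
$(\kappa-q\Delta)^{-1}$.
\end{pf}

{\bf Centering.} Given a finite volume $A$ and a field $h$, let $m$ minimize
the Hamiltonian in $A$ with zero boundary condition, and put $m=0$ outside
$A$. Then $h_x=U_x'(m_x)-q(\Delta m)_x$ on $A$. For any boundary condition,
$\s-m$ is therefore distributed according to the Gibbs measure with the same
boundary condition, zero field, and potentials
\begin{equation}\label{center}
U_x^{m_x}(s)=U_x(m_x+s)-U_x'(m_x)s .
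\end{equation}
These satisfy (\ref{conv}) and have derivative $0$ at the origin. By Lemma
\ref{lem:mom}, for the constant boundary conditions $0$ and $1$,
\begin{equation}\label{var}
\av{(\s_x-m_x)^2}^{1/2}\leq(1+\kappa+b)/\kappa .
\end{equation}
The model with zero boundary condition is the ferromagnet with $J_{xy}=q$ for
$x\sim y$ and $\rho_x(ds)=e^{-U_x(s)-dqs^2}ds$. By (\ref{var}) it is regular.
Other boundary conditions only change the field.

\begin{lem}\label{lem:comp}
Let $\nu$ and $\nu'$ be tempered Gibbs measures for the same potentials, in
fields $h$ and $h'$.
\begin{description}
\item[(a)] Let $h\leq h'+M$ with $M\geq0$, and put $L=(M+b)/\kappa$. Then
$\nu(f)\leq\nu'(f(\cdot+L))$ for every increasing local Lipschitz function
$f$.
\item[(b)] If $h'\geq h$ everywhere and $h'\geq h+\kappa+b$ outside some
$B_n$, then $\nu(\s_0)\leq\nu'(\s_0)$.
\end{description}
\end{lem}

\begin{pf}
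Suppose that $D_x\geq0$ grows exponentially in $|x|$ and satisfies
\begin{equation}\label{super}
\kappa D_x-b\,1_{D_x>0}-q(\Delta D)_x\geq h_x-h_x'\qquad\text{for all }x .
\end{equation}
Let $H$ and $H'$ be the Hamiltonians in $B_N$ with fields $h$ and $h'$, and
with boundary conditions such that $\omega\leq\omega'+D$ on the outer boundary
of $B_N$. By (\ref{conv}) and (\ref{super}), the function $H(\s)-H'(\s-D)$ is
increasing. By FKG, the first Gibbs measure is then stochastically smaller
than the second one shifted by $D$.

Draw $\omega$ from $\nu$ and $\omega'$ from $\nu'$. By temperedness and
Chebyshev's inequality, the condition on the boundary holds with probability
tending to one as $N\to\infty$. Thus $\nu(f)\leq\nu'(f(\cdot+D))$ for bounded
increasing local $f$. By truncation this extends to Lipschitz ones.

Fix $\e_0>0$ with $2dq(e^{\e_0}-1)\leq\kappa$. For (a), take
$D_x=L+\e e^{\e_0|x|}$ and let $\e\downarrow0$. For (b), take
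$D_x=(e^{\e_0(|x|-n-1)}-1)_+$. Then $D=\Delta D=0$ on $B_n$, and
$q\Delta D\leq\kappa(D+1)$ everywhere, so (\ref{super}) holds.
\end{pf}

\subsection{Coexistence and the influence of the boundary}

For admissible $V$, define
\[
\theta_n(V)=\sup_h\bigl(\av{\s_0}^1_{B_n,h}-\av{\s_0}^0_{B_n,h}\bigr),
\]
where the superscript is a constant boundary condition. Raising the boundary
condition adds a non-negative field. So (\ref{ineq2}) gives
\begin{equation}\label{mono}
\theta_n(V)\leq\theta_n(\tilde V)\qquad\text{if }V-\tilde V\text{ is convex.}
\end{equation}

Now let $\nu,\nu'$ be as in Lemma \ref{lem:comp}, with $|h-h'|\leq M$. Suppose
that on $B_n$ we have $h=h'$ and that $U_x-V$ is convex there. We claim that
\begin{equation}\label{infl}
|\nu(\s_0)-\nu'(\s_0)|\leq\lceil L\rceil\,\theta_n(V),\qquad L=(M+b)/\kappa .
\end{equation}
Indeed, the conditional mean $f(\omega)$ of $\s_0$ given the spins outside
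$B_n$ is the same for both measures. It is increasing, and it is Lipschitz by
(\ref{var}). By (\ref{ineq2}) it satisfies
$f(\omega+1)-f(\omega)\leq\theta_n(V)$. So (\ref{infl}) follows from Lemma
\ref{lem:comp}(a).

\begin{prop}\label{prop:theta}
An admissible $V$ admits coexistence if and only if $\theta_n(V)$ does not
tend to $0$. In that case some tempered field has two tempered Gibbs measures
with $\nu^+(\s_0)>\nu^-(\s_0)$.
\end{prop}

Together with (\ref{mono}), this proves Theorem \ref{thm:coex} (ii).

For the proof we must control nearly maximizing fields, which may be very
large. For $m\in\R^{B_n}$ and $\omega\in\{0,1\}$, let $[\cdot]_m^\omega$ be
the Gibbs measure in $B_n$ with the potentials $V^{m_x}$ of (\ref{center}),
zero field and constant boundary condition $\omega$. By Lemma \ref{lem:mom},
its second moments are bounded uniformly in $m$ and $n$.

\begin{lem}\label{lem:clip}
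There are $C$ and $R_0$, depending only on $V,q,d$, with the following
property. If $m$ and $m'$ differ only at $x$, and
$|m_x|,|m'_x|\geq R\geq R_0$, then
\[
\bigl|[\s_0]_m^\omega-[\s_0]_{m'}^\omega\bigr|\leq CR^{-\gamma/8}.
\]
\end{lem}

\begin{pf}
Let $a$ be $m_x$ or $m_x'$, and put $\zeta=q\sum_{y\sim x}\s_y$. The
conditional law of $\s_x$ is proportional to $\exp(-V^a(s)-dqs^2+\zeta s)ds$.
Write $E$ for it and $g_a(\zeta)$ for its mean. Let $k(s)$ be $2dq$ plus the
average of $V''$ over the interval between $a$ and $a+s$. Integration by parts
gives
\[
E[k(s)s]=\zeta,\qquad E[k(s)s^2]=1+\zeta E[s].
\]
If $k_*=\inf k>0$, the second identity implies
$E[s^2]^{1/2}\leq k_*^{-1/2}+|\zeta|/k_*$.

At least a third of any interval with endpoint $a$ lies outside
$(-|a|/2,|a|/2)$, and $V''$ is bounded below. So in case (A) of (\ref{adm}) we
have $k_*\geq C^{-1}R^\gamma$ for large $R_0$. In case (B) we have
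$|k-c-2dq|\leq CR^{-\gamma}$, because the average of $(1+|\cdot|)^{-\gamma}$
over such an interval is at most $C|a|^{-\gamma}$. Put $v=0$ in case (A) and
$v=(c+2dq)^{-1}$ in case (B). In both cases the two identities yield
\begin{equation}\label{g}
|g_a(\zeta)-v\zeta|\leq CR^{-\gamma/2}(1+|\zeta|).
\end{equation}

Integrating out $\s_x$ produces, up to a constant, the factor
$\exp\int_0^\zeta g_a$. By (\ref{g}), on the event $|\zeta|\leq R^{\gamma/8}$
the two factors have ratio $1+O(R^{-\gamma/4})$. By Chebyshev's inequality,
the complement of this event has probability $O(R^{-\gamma/4})$ under both
measures. So the two laws of $(\s_y)_{y\neq x}$ are $O(R^{-\gamma/4})$ apart
in total variation. By Cauchy-Schwarz, the two means of each $\s_y$,
$y\neq x$, differ by $O(R^{-\gamma/8})$. If $x=0$, use in addition that
$[\s_0]=v[\zeta]+O(R^{-\gamma/2})$ by (\ref{g}).
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:theta}]
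Suppose that $\theta_n(V)\to0$. Let $\nu,\nu'$ be tempered Gibbs measures in
the same tempered field. For finite $A$ and $g\in\R^A$, reweight both by the
bounded function $\exp\sum_{x\in A}(g_x\s_x-\s_x^2)$. The results are tempered
Gibbs measures for the potentials $V(s)+1_A(x)s^2$. By (\ref{infl}) and its
translates, they have the same one-point functions. So the logarithms of the
two normalizing constants have the same gradient in $g$. By uniqueness of
Laplace transforms, $\nu$ and $\nu'$ have the same marginal on $A$. Hence
$\nu=\nu'$.

Conversely, let $\theta_n(V)>3\delta>0$ for infinitely many $n$. For each such
$n$, centering provides $m^n\in\R^{B_n}$ with
$[\s_0]^1_{m^n}-[\s_0]^0_{m^n}>3\delta$. Choose a tempered sequence
$R_x\geq R_0$ with $C\sum_xR_x^{-\gamma/8}\leq\delta$. Project each $m_x^n$ to
$[-R_x,R_x]$. By Lemma \ref{lem:clip}, the difference still exceeds $\delta$.

Along a subsequence, $m^n$ converges pointwise to a tempered $m$, and the two
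measures converge weakly. The specification depends continuously on the
boundary condition and on $m$. So both limits are Gibbs measures for the
potentials $V^{m_x}$. They have bounded second moments, and their means at the
origin differ by at least $\delta$. Shifting the spins by $m$ turns them into
tempered Gibbs measures for $V$ in the tempered field
$h_x=V'(m_x)-q(\Delta m)_x$.
\end{pf}

\section{Time evolution and the quenched model}

We use the two-layer description of \cite{EFHR,KR}. For finite
$W\subset\Z^d$, the law of the initial spins given the values $\eta_W$ at time
$t$ is
\[
\mu_W[\eta](d\s)\propto\mu(d\s)\prod_{x\in W}e^{-(\s_x-\eta_x)^2/2t}.
\]
The conditional distribution $\mu_t(d\eta_0|\eta_{\La\setminus0})$ is the law
of $\s_0$ under $\mu_{\La\setminus0}[\eta]$, convolved with a centered
Gaussian of variance $t$. Its density $p_\eta$ satisfies
\begin{equation}\label{score}
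\frac{d}{d\eta_0}\log p_\eta(\eta_0)=\frac{\mu_\La[\eta](\s_0)-\eta_0}{t}.
\end{equation}

For the model (\ref{ham}), $\mu_W[\eta]$ is a Gibbs measure with potential
$V_t$ and field $\eta_x/t$ on $W$, and with potential $V$ and zero field
elsewhere. It has a bounded density with respect to $\mu$, so it is tempered.
Both potentials satisfy (\ref{conv}) with the constants of $V$.

The following criterion holds for any initial measure.

\begin{lem}\label{lem:bad}
Let $\La_n\supset B_n$ be finite. Let $\eta^{n,\pm}$ agree with $\xi$ on $B_n$
and differ from it by at most $M$ elsewhere. Suppose that the laws $\pi_n^\pm$
of $\s_0$ under $\mu_{\La_n\setminus0}[\eta^{n,\pm}]$ are tight. Suppose also
that, for some Lipschitz function $g$,
\[
\inf_n\Bigl(\mu_{\La_n}[\eta^{n,+}]\bigl(g(\s_0)\bigr)
-\mu_{\La_n}[\eta^{n,-}]\bigl(g(\s_0)\bigr)\Bigr)>0 .
\]
Then $\xi$ is bad for $\mu_t$.
\end{lem}

\begin{pf}
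Pass to a subsequence along which $\pi_n^\pm\to\pi^\pm$. With
$z(s)=e^{-(s-\xi_0)^2/2t}$, the two expectations equal
$\pi_n^\pm(gz)/\pi_n^\pm(z)$. Since $z$ and $gz$ are bounded and continuous,
$\pi^+\neq\pi^-$. Convolution with a Gaussian is injective. So the two
conditional distributions of $\eta_0$ have different weak limits, and
(\ref{good}) fails.
\end{pf}

\section{Proof of the results on the time evolution}

\subsection{Proof of Theorem \ref{thm:main} (i) and (ii)}

Clearly (b) implies (a).

Assume (c). Then $\theta_n(V_t)\to0$ by Proposition \ref{prop:theta}. Let
$\La\supset B_n$. Let $\eta,\eta'$ agree on $B_n$ and differ by at most $M$
elsewhere, and put $L=(M/t+b)/\kappa$. By (\ref{score}) and (\ref{infl}), the
function $\log(p_\eta/p_{\eta'})$ is Lipschitz with constant
$\lceil L\rceil\theta_n(V_t)/t$.

Apply Lemma \ref{lem:comp}(a), in both directions, to
$\mu_{\La\setminus0}[\eta]$ and $\mu_{\La\setminus0}[\eta']$. It shows that
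the quantiles of the two laws of $\s_0$ differ by at most $L$. Hence $p_\eta$
and $p_{\eta'}$ have a coupling at distance at most $L$. Pinsker's inequality
now gives
\[
\|p_\eta-p_{\eta'}\|_1^2\leq\int(p_\eta-p_{\eta'})\log\frac{p_\eta}{p_{\eta'}}
\leq\frac{L\lceil L\rceil}{t}\,\theta_n(V_t).
\]
The bound does not depend on $\mu$, so by translation it holds at every site.
This proves (b).

Assume that (c) fails. Take $h$ and $\nu^\pm$ from Proposition
\ref{prop:theta} for the potential $V_t$, and put
\[
\xi=th,\qquad\eta^{n,\pm}=\xi\pm t(\kappa+b)1_{B_n^c}.
\]
By Lemma \ref{lem:mom}, the second moments of all the measures
$\mu_W[\eta^{n,\pm}]$ are bounded by one tempered sequence. So these measures
are tight. For fixed $n$, their limit points as $W\uparrow\Z^d$ are tempered
Gibbs measures for $V_t$ in the fields $h\pm(\kappa+b)1_{B_n^c}$, and the
means converge along with them. By Lemma \ref{lem:comp}(b),
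\[
\liminf_{\La\uparrow\Z^d}\mu_\La[\eta^{n,+}](\s_0)\geq\nu^+(\s_0)>
\nu^-(\s_0)\geq\limsup_{\La\uparrow\Z^d}\mu_\La[\eta^{n,-}](\s_0).
\]
Lemma \ref{lem:bad} with $g(s)=s$ and large $\La_n$ shows that $\xi$ is bad.
This completes (i).

For $t<t'$ the function $V_t-V_{t'}$ is convex. By Theorem \ref{thm:coex}
(ii), if (c) fails at $t$, then it fails at $t'$. Condition (c) does not
involve $\mu$. This proves (ii), apart from the bound $t_c>0$, which is part
of (iii). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main} (iii)}

If $1/t>\max(-V'')$, then $V_t$ satisfies (\ref{conv}) with $b=0$ and some
$\kappa>0$. Lemma \ref{lem:comp}(a) with $M=0$ shows that any two tempered
Gibbs measures in the same field dominate each other. So (c) holds. This gives
$t_c=\infty$ for convex $V$, and $t_c\geq1/\alpha$ otherwise. In particular
$\beta\,t_c(\beta q,\beta V)\geq1/\alpha$.

Let $d\geq2$, fix $0<a<a'<\alpha$, and put $t=1/(\beta a)$. Translating the
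potential does not change $\theta_n$. So we may assume that $V''\leq-a'$ on an
interval $I=[-\ell,\ell]$ with $\ell>0$. The quenched model at time $t$ has
couplings $\beta q$ and the single-spin measure $\tilde\rho$ below. We compare
it with $\rho$:
\[
\tilde\rho(ds)=e^{-\beta(dqs^2+V(s)+as^2/2)}ds,\qquad
\rho(ds)=1_I(s)\,e^{-\beta(dqs^2-(a'-a)s^2/2)}ds .
\]
The function $w=-\beta(V+a's^2/2)$ is convex on $I$ and extends to a convex
function on $\R$. So (\ref{order}) holds.

The model with measure $\rho$ has spins in $I$, Lebesgue reference measure and
Hamiltonian
\[
\beta\Bigl(\frac q2\sum_{\{x,y\}:\,x\sim y}(\s_x-\s_y)^2
-\frac{a'-a}2\sum_x\s_x^2\Bigr).
\]
Its energy per unit cube is continuous, and it is minimal exactly at the two
constant configurations $\pm\ell$, which the spin flip exchanges. We use the
standard theorem on discrete symmetry breaking, proved by chessboard estimates
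\cite[Section 18.2]{Geo}: for $d\geq2$ and all large $\beta$, such a model has
two Gibbs measures that concentrate near $\ell$ and near $-\ell$.

Fix such a $\beta$. By FKG, the boundary conditions $\pm\ell$ give means of
$\s_0$ that differ by at least some $\delta>0$, in every $B_n$. By
(\ref{ineq2}), the quenched model satisfies
$\lceil2\ell\rceil\theta_n\geq\delta$ for all $n$. So it admits coexistence,
and $\beta\,t_c(\beta q,\beta V)\leq1/a$ for all large $\beta$. Finally let
$a\uparrow\alpha$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:rec}}

Let $\phi$ be smooth and odd, with $0\leq\phi\leq1$ on $[0,\infty)$, $\phi=1$
on $[0.4,0.6]$ and $\phi=0$ on $[0.7,\infty)$. Consider independent site-bond
percolation on $\Z^d$ with both parameters equal to $p$. Choose $p<1$ so that
the origin is open and lies in an infinite cluster with probability
$\vartheta>0$. Define $J$ by $\tanh J=p$. We will take $r$ small.

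Let $\la_{t,y}$ be the probability measure proportional to
$e^{-V(s)-(s-y)^2/2t}ds$, where $t=\infty$ is allowed. It is a mixture of two
Gaussians with
\begin{equation}\label{mix}
\text{centers }\ \frac{\pm t+r^2y}{t+r^2}\qquad\text{and variance }\
\frac{r^2t}{t+r^2}.
\end{equation}
Under $\mu_W[\eta]$, the conditional law of $\s_x$ given the other spins has a
density at most $e^{4dJ}$. The reference measure is $\la_{t,\eta_x}$ if
$x\in W$, and $\la_{\infty,0}$ otherwise.

\medskip\noindent{\bf Large and small times.} Put $v_0=e^{-4dJ}/(4dJ)$. For
$9r^2\leq t\leq\infty$ and $y=0$, the centers in (\ref{mix}) have modulus at
least $0.9$. So if $r$ is small, $\la_{t,0}([-0.7,0.7])\leq v_0$ for all these
$t$. Passing to $\la_{t,y}$ reweights the law of $|s|$ by the non-decreasing
function $\cosh(y|s|/t)$, which can only lower this probability. Hence
\begin{equation}\label{dob}
\sup_y\,\mathrm{Var}_{\la_{t,y}}(\phi)\leq v_0 .
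\end{equation}
The variance of $\la_{t,y}$ itself is at most $t+t^2/r^4$, and $\phi$ is
Lipschitz. So (\ref{dob}) also holds for all $t\leq t_1$, with some
$t_1=t_1(r)>0$.

Let $t$ be in one of these two ranges, and consider the quenched model in
$B_n$. The variables $\tau_x=\phi(\s_x)$ form a ferromagnet. Under any
boundary condition, their law lies stochastically between the laws with
boundary values $\tau\equiv\pm1$. Let $\delta_x$ be the difference of the
means of $\tau_x$ under these two.

By (\ref{dob}), the conditional mean of $\tau_x$ is a function of
$\sum_{y\sim x}\tau_y$ with slope between $0$ and $1/(4d)$. A monotone
coupling gives $\delta_x\leq\frac1{4d}\sum_{y\sim x}\delta_y$, and so
$\delta_x\leq2^{|x|-n}$. The conditional law of the spins in a fixed finite
set is Lipschitz, in total variation, in the neighboring $\tau_y$. Its
dependence on the boundary condition of $B_n$ is therefore $O(2^{-n})$,
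uniformly in $W$ and $\eta$.

For $W=\emptyset$ this shows that the finite-volume measures converge to a
unique Gibbs measure $\mu$. For $W=\La\setminus0$ it shows that $\mu_t$ is
uniformly Gibbs.

\medskip\noindent{\bf The time $t=r^2$.} Put
$\eta^{n,\pm}=\pm0.1\cdot1_{B_n^c}$. We realize $\mu$ as a limit of
finite-volume measures with free boundary conditions. The following bounds are
uniform in that volume.

Call $x\in\La$ {\it active} if $0.4\leq|\s_x|\leq0.6$. The centers in
(\ref{mix}) have modulus between $0.45$ and $0.55$. So for small $r$, under
$\mu_\La[\eta^{n,+}]$ each site of $\La$ is active with conditional
probability at least $p$, given all other spins. The active sites thus
dominate site percolation on $\La$ with parameter $p$.

Given the moduli $|\s_x|$, the signs form an Ising model with non-negative
couplings and fields. The coupling between active neighbors is $J$. The field
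at an active site of $\La\setminus B_n$ is at least $0.04/r^2$. Represent the
fields by bonds to a ghost site. The magnetization at the origin is then the
probability of a connection to the ghost in the random-cluster model. This
model dominates the independent percolation in which a bond of coupling $K$ is
open with probability $\tanh K$ \cite[Chapters 1 and 3]{Gri}. An infinite
cluster almost surely has an open bond to the ghost. Therefore
\[
\liminf_{\La\uparrow\Z^d}\mu_\La[\eta^{n,+}]\bigl(\phi(\s_0)\bigr)
\geq\vartheta\qquad\text{for every }n .
\]
By symmetry, the expectation for $\eta^{n,-}$ is the negative of that for
$\eta^{n,+}$. The laws $\pi_n^\pm$ are bounded by $e^{4dJ}\la_{\infty,0}$, so
they are tight. Lemma \ref{lem:bad} with $g=\phi$ shows that $\xi\equiv0$ is
bad. \hfill$\Box$

\end{document}
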